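# Dissipation of a passive scalar at finite Péclet number: an Airy crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability density function (PDF) of passive scalar dissipation in the two-dimensional Batchelor–Kraichnan model is found at large but finite Péclet number. Its ratio to the known $Pe=\infty$ law is proved to approach $R[(\epsilon/\epsilon_c)^{2/3}]$, uniformly over the whole tail. The function $R$ is independent of the pumping and is a series over the zeros of ${\rm Ai}'$. The scale $\epsilon_c\propto\langle\epsilon\rangle Pe^{3/2}(\ln Pe)^{-3/4}$ is found with its constant. The limiting tail is thus asymptotically exact if and only if $\epsilon\ll\epsilon_c$.

PACS numbers: 47.27.-i, 47.10.+g, 05.40.+j

---

A scalar mixed by a random flow is dissipated in rare thin sheets, and the PDF of its dissipation $\epsilon$ has a long tail. The simplest setting where the tail can be calculated is the Batchelor–Kraichnan model [1,2], in which the velocity is linear in space and white in time. Chertkov, Falkovich and Kolokolov [3] found the two-dimensional PDF ${\cal P}_\infty(\epsilon)$ at infinite Péclet number, with $\ln{\cal P}_\infty\propto-\epsilon^{1/3}$. They used the Lagrangian methods of [4,5] and the separation of time scales introduced in [6]. Gamba and Kolokolov [7] extended the calculation to any dimension. The exponent $1/3$ also follows from the statistics of scalar blobs [8,9].

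The limits $Pe\to\infty$ and $\epsilon\to\infty$ need not commute. In [3] time separation was asserted for $\epsilon<\langle\epsilon\rangle\ln Pe$, and its extension was left open. The discussion in [7] mentions both $Pe$ and $\ln Pe$ as bounds on $\epsilon/\langle\epsilon\rangle$ and expects the PDF to change further out. To our knowledge, neither the true boundary nor the form of the PDF there has been published. We find both in two dimensions by proving that, for every fixed $\epsilon_0>0$,

$$
\lim_{Pe\to\infty}\ \sup_{\epsilon\ge\epsilon_0}\left|\frac{{\cal P}(\epsilon)}{{\cal P}_\infty(\epsilon)}-R\big[(\epsilon/\epsilon_c)^{2/3}\big]\right|=0,\qquad R(z)=\Big\langle e^{-z\int_0^1|B^\circ_t|dt}\Big\rangle . \tag{1}
$$

Here $B^\circ$ is the standard Brownian bridge and $\epsilon_c$ is given in (5) below. The division of the flow history into an early and a late stage is taken from [3,6]. The new element is the shear accumulated during the late stage. It drops out at $Pe=\infty$, but in high moments it becomes a Cauchy process and produces the factor $R$.

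The proof has four steps:

**1.** Expressing $\epsilon$ through the stretching and the shear of a fluid element.

**2.** Controlling the early stage, which sets the diffusion scale, in moments of growing order.

**3.** Cutting the late stage into independent cycles and finding the loss caused by shear.

**4.** Assembling the moments and recovering the PDF.

We begin with the model and step 1. In the frame of a fluid particle,

$$
\partial_t\theta+(\hat\sigma{\bf r})\cdot\nabla\theta=\kappa\Delta\theta+\phi,\qquad \hat\sigma=\begin{pmatrix}a&b+\omega\\ b-\omega&-a\end{pmatrix}. \tag{2}
$$

As in [3], $a,b,\omega$ are independent white noises of intensities $D,D,2D$, understood in the Stratonovich sense. The pumping is Gaussian and independent of $\hat\sigma$, with correlation $\delta(t_1-t_2)\chi(r_{12})$. We assume that its spectrum is isotropic, nonzero, and satisfies $0\le\chi_q\le C(1+q)^{-9}$. We study $\epsilon=\kappa(\nabla\theta)^2$ at the origin in the steady state.

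Rescaling time replaces $\kappa$ by $\kappa/D$, so we set $D=1$ in the proof. Constants $C,c>0$ depend only on $\chi$. All limits are for $\kappa\to0$, and the order $n\ge1$ of a moment is real.

Write $\int_q=\int d^2q\,\chi_q/(2\pi)^2$ and put

$$
U(y)=\int_q q_1^2e^{-yq_1^2},\qquad g=yU,\qquad h=-y^2U' . \tag{3}
$$

Our assumption gives $|U^{(j)}|\le C(1+y)^{-3/2-j}$ for $j\le2$, and $\int_qq_1^2q_2^2e^{-yq_1^2}\le C(1+y)^{-3/2}$. The pumping enters the tail through the problem

$$
f''+\frac{sU(y)}{2y}f=0,\qquad f(0)=0,\quad f'(0)=1 . \tag{4}
$$

Since $\int_0^\infty U\,dy=\chi(0)$ is finite, solutions are asymptotically linear. Let $s_*$ be the smallest $s>0$ for which $f'(\infty)=0$, that is, the threshold for binding. From now on $f$ is the solution at $s_*$. It is concave and increases to a finite limit $f_\infty$, with $f'=O(y^{-3/2})$. Define

$$
I=\int_0^\infty f'^2dy,\quad L=\frac{I^{3/2}}{f_\infty},\quad Pe^2=\frac{DL^2}{2\kappa},\quad n_c=\Big(\frac{2Pe^2}{\ln Pe}\Big)^{1/4},\quad \epsilon_c=\frac{2n_c^3}{s_*}. \tag{5}
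$$

For a given shape of $\chi$, the length $L$ is a fixed multiple of the pumping scale and $1/s_*$ is a fixed multiple of $\langle\epsilon\rangle=\chi(0)/2$.

The function $\psi=f/y$ decreases from $1$ to $0$, and $\psi'/\psi$ is bounded. By (4), $\int g\psi^2=-(2/s_*)\int ff''$ and $\int h\psi^2=2\int Uff'=-(4/s_*)\int yf'f''$. Integration by parts gives

$$
\int_0^\infty g\psi^2dy=\int_0^\infty h\psi^2dy=2I/s_* . \tag{6}
$$

Let $F_t$ map the present position of a particle to its position a time $t$ earlier. Since $-\hat\sigma(-t)$ has the law of $\hat\sigma(t)$, we may take $\dot F=\hat\sigma F$. Write $F$ as a rotation by an angle $\vartheta$ times $\begin{pmatrix}e^\rho&e^\rho\varphi\\0&e^{-\rho}\end{pmatrix}$.

If $a',b'$ are the strain components in the rotated frame, then $\dot\rho=a'$, $\dot\varphi=2e^{-2\rho}b'$ and $\dot\vartheta=b'-\omega$. Because $\partial_\vartheta a'=2b'$ and $\partial_\vartheta b'=-2a'$, the Itô form is

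$$
d\rho=dB+dt,\qquad d\varphi=2e^{-2\rho}dW,\qquad\rho_0=\varphi_0=0, \tag{7}
$$

with independent standard Brownian motions $B,W$. A wave injected a time $t$ ago, whose present wave vector is ${\bf k}$, has been damped by $e^{-\kappa A_t({\bf k})}$, where

$$
A_t({\bf k})=\int_0^t\big[e^{-2\rho}k_1^2+e^{2\rho}(k_2-\varphi k_1)^2\big]dt'=\mu_tk_1^2+S_t(k_2-\bar\varphi_tk_1)^2 . \tag{8}
$$

Here $S_t=\int_0^te^{2\rho}dt'$ and $S_t\bar\varphi_t=\int_0^te^{2\rho}\varphi\,dt'$. The coefficient $\mu_t=\min_{k_2}A_t(1,k_2)$ increases with $t$ and is at least $\alpha_t=\int_0^te^{-2\rho}dt'$.

For a given flow, $\partial_1\theta$ is a centered Gaussian variable of variance $X/2\kappa$, where

$$
X=2\kappa\int_0^\infty dt\,e^{2\rho_t}\int_qq_1^2e^{-2\kappa A_t({\bf k})},\qquad k_1=e^{\rho_t}q_1,\quad k_2=\varphi_tk_1+e^{-\rho_t}q_2 . \tag{9}
$$

Isotropy gives $\langle e^{i{\bf p}\cdot\nabla\theta}\rangle=\langle e^{-p^2X/4\kappa}\rangle$. Hence $\epsilon$ has the law of $X{\cal E}$, where ${\cal E}$ is an independent exponential variable of mean one:

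$$
{\cal P}(\epsilon)=\langle X^{-1}e^{-\epsilon/X}\rangle,\qquad\langle\epsilon^n\rangle=\Gamma(n+1)\langle X^n\rangle . \tag{10}
$$

We turn to step 2 and first recover the law of $\mu=\mu_\infty$ found in [3]. We use Dufresne's identity [10], which states that $\int_0^\infty e^{-2(B_t+t)}dt$ has the law of $1/2{\cal E}$.

For a unit vector ${\bf e}$, the process $\ln|F_t^{-T}{\bf e}|$ is a Brownian motion with unit drift. The martingale $|F_t^{-T}{\bf e}|^{-2}$ therefore defines a probability under which that drift is reversed. By area preservation its average over ${\bf e}$ is one, so the original law is the uniform mixture of these probabilities.

Under each of them $A_\infty({\bf e})$ has the law of $1/2{\cal E}$. In all other directions $A_\infty$ is infinite, since ${\rm tr}\,A_t\ge2t$. Thus $\mu_t\uparrow A_\infty({\bf e})/e_1^2$, and $1/\mu$ has the law of $2{\cal E}e_1^2$, the square of a standard Gaussian:

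$$
\langle e^{-\lambda\mu}\rangle=e^{-\sqrt{2\lambda}},\qquad\langle\mu^{-n}\rangle=2^n\Gamma(n+\tfrac12)/\sqrt\pi . \tag{11}
$$

We end the early stage at the first time $\tau$ when $e^{2\rho}=\Lambda\equiv\kappa^{-9/10}$. Besides $\mu_\tau$, the later evolution remembers only the values $J,K$ at time $\tau$ of $J_t=e^{-2\rho_t}S_t$ and $K_t=S_t(\varphi_t-\bar\varphi_t)$. These obey

$$
dJ_t=dt-2J_t\,dB,\qquad dK_t=2J_t\,dW . \tag{12}
$$

Dufresne's identity gives $\langle e^{-\lambda\alpha_\infty}\rangle=w(\sqrt{2\lambda})$, where $w(x)$ is $x$ times the Macdonald function of order one. It satisfies $e^{-x}\le w(x)\le C(1+\sqrt x)e^{-x}$. The Markov property at $\tau$ gives $\langle e^{-\lambda\alpha_\tau}\rangle=w(\sqrt{2\lambda})/w(\sqrt{2\lambda/\Lambda})$. Integrating with $\lambda^{n-1}d\lambda/\Gamma(n)$ and comparing with (11), we get for all $n\ge1$

$$
\langle\mu_\tau^{-n}\rangle\le\langle\alpha_\tau^{-n}\rangle\le C\sqrt n\,e^{3n/\sqrt\Lambda}\langle\mu^{-n}\rangle . \tag{13}
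$$

Put $l=\ln(1/\kappa)$ and $n_+=\kappa^{-1/4}l^2$, so that $n_c\ll n_+\ll\sqrt\Lambda$. Until step 4 we take $n\le n_+$. Call the early history *regular* if

$$
l^{-1}\le n\mu_\tau\le l,\qquad l^{-2}\le J\le l^2,\qquad|K|\le\kappa^{-1/6}. \tag{14}
$$

We claim that, uniformly in $n$,

$$
\langle\mu_\tau^{-n};{\rm irregular}\rangle=o(\langle\mu^{-n}\rangle),\qquad\langle\mu_\tau^{-n};{\rm regular}\rangle=[1+o(1)]\langle\mu^{-n}\rangle . \tag{15}
$$

The event $n\mu_\tau>l$ contributes at most $(n/l)^n$. The event $n\mu_\tau<1/l$ contributes at most $(nl)^{-n}\langle\mu_\tau^{-2n}\rangle\le(Cn/l)^n$. Both are negligible, since $\langle\mu^{-n}\rangle\ge(cn)^n$.

For the other conditions we replace $\mu_\tau^{-n}$ by $\alpha_\tau^{-n}$, which is a mixture of the weights $e^{-\lambda\alpha_\tau}$. By (13), it suffices to show that a violation has probability $o(n_+^{-1/2})$ under each normalized weight, uniformly in $\lambda\ge0$. Such a weight leaves $W$ unchanged and adds to $\rho$ the drift $\beta=\partial_\rho\ln w(\sqrt{2\lambda}e^{-\rho})\ge0$. The mean of $\tau$ is therefore at most $l$.

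The generator applied to $e^{2\rho}$ gives at least $4e^{2\rho}$. So the mean of $\Lambda^{-1}\int^\tau e^{2\rho}dt$ is at most $1/4$ from any starting point, and Khasminskii's lemma gives

$$
\langle e^{2J}\rangle\le2 . \tag{16}
$$

This disposes of $J>l^2$.

Next put $\zeta=1+J_t+iK_t$. The function ${\rm Re}\,\zeta^{7/8}$ is harmonic and at least $c|\zeta|^{7/8}$. By (12) its drift is $\frac78(1-2\beta J_t){\rm Re}\,\zeta^{-1/8}\le1$. Hence $|K|>\kappa^{-1/6}$ has probability at most $Cl\kappa^{7/48}=o(n_+^{-1/2})$.

For $J<l^{-2}$, let $\tau'$ be the first time when $\rho=\frac12\ln\Lambda-1$. After $\tau'$, the process $\rho$ must move a unit distance within time $e^4l^{-2}$. This has probability at most $Ce^{-cl^2}$, independently of the past. Using $\mu_\tau\ge\alpha_{\tau'}$ and (13) with $\Lambda/e^2$ completes the first part of (15).

For the second part, introduce $y_0=2\kappa\Lambda\mu_\tau$ and $\Theta=(1+J+K^2/J)/y_0$. On regular histories

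$$
y_0\to0,\qquad y_0J\to0,\qquad\ln(1/y_0)=O(l),\qquad\kappa n\Theta\le C\kappa^{1/15}l^7\to0 . \tag{17}
$$

Since $\rho_t/t\to1$, we have $|\varphi_\infty-\varphi_t|\le e^{-2t+o(t)}$ almost surely. Consequently

$$
\Xi=1+\sup_t\varphi_t^2+\sup_tA_t(1,\varphi_t)
$$

is finite. We take $\Xi$ for the restarted process $\big(\rho_{\tau+t}-\rho_\tau,\ \Lambda(\varphi_{\tau+t}-\varphi_\tau)\big)$, so that it has a fixed law and is independent of the early history. Then (8) gives

$$
\mu_\tau\le\mu\le A_\infty(1,\varphi_\infty)\le\mu_\tau(1+4\kappa\Theta\,\Xi).
$$

By (17), the conditional mean of $(\mu_\tau/\mu)^n$ tends to one uniformly over regular histories. Together with the first part of (15), this proves the second.

For step 3 we count time from $\tau$ and put

$$
y_t=2\kappa\mu_\tau e^{2\rho_{\tau+t}},\qquad\Phi_t=(\varphi_{\tau+t}-\varphi_\tau)/2\kappa\mu_\tau .
$$

Then $dy=y(2\,dB+4\,dt)$ and $d\Phi=2\,dW/y$. The generator of $y$ is ${\cal L}=2\partial_yy^2\partial_y$, and (4) reads $({\cal L}+s_*g)\psi=0$. Splitting (9) at $\tau$ gives exactly

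$$
X=X_<+Y_\kappa/\mu_\tau,\qquad0\le X_<\le2\kappa U(0)\Lambda J, \tag{18}
$$

$$
Y_\kappa=\int_0^\infty dt\,y_t\int_qq_1^2\,e^{-y_tq_1^2-2\kappa E_t({\bf q})}, \tag{19}
$$

$$
E_t({\bf q})=y_tq_1^2\int_0^t\frac{dt'}{y_{t'}}+\int_{t'<t}\nu(dt')\Big[\frac{q_2}{\sqrt{y_t}}+\sqrt{y_t}\,(\Phi_t-\Phi_{t'})q_1\Big]^2 . \tag{20}
$$

The measure $\nu$ equals $y_{t'}dt'$ for $t'>0$. It also has one atom representing the early stage, of mass $y_0J$, at which $\Phi=-K/(Jy_0)$.

Dropping $E_t$ gives $Y_\kappa\le Y\equiv\int_0^\infty g(y_t)dt$. Since $y_t\to\infty$, the Markov property shows that $Y$ increases in law as $y_0\downarrow0$. Call the limit $Y_\infty$ and put $M_n=\langle Y_\infty^n\rangle$.

The limiting law ${\cal P}_\infty$ is that of ${\cal E}X_\infty$, where $X_\infty=Y_\infty/\mu$ and the three factors are independent. This is the result of [3] in probabilistic form. Indeed, the Feynman–Kac equation for $\langle e^{-\lambda Y}\rangle$ is the long-time equation of that paper, with our $y$ the square of the variable used there.

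Fix a regular early history. We need the behavior of the path under the weight $Y^n$, first for $n\to\infty$. Cut the path into pieces of three kinds:

- the entry, from $y_0$ until $y$ first equals $1$;
- $N\ge0$ cycles, each going from $1$ to $2$ and back to $1$;
- the escape, going from $1$ to $2$ and never returning to $1$.

Let $G$ denote $\int g\,dt$ over a piece.

For $s$ slightly above $s_*$, the equation $({\cal L}+sg)u=0$ has a solution bounded between positive constants on $(0,2]$, and another such solution on $[1,\infty)$. This follows by continuity in $s$ from the solutions $\psi$ and $\psi+\tilde\psi$, where $\tilde\psi=\psi\int_1^yf^{-2}dy'$ tends to $1/f_\infty$. Since $u(y_t)\exp(s\int_0^tg\,dt')$ is a positive local martingale, $\langle e^{sG}\rangle$ is bounded for every piece, uniformly in its starting point.

Multiply the subprobability law of each piece by $e^{s_*G}$. The bound just obtained justifies optional stopping with $\psi$ and $\tilde\psi$. The resulting masses for the entry, a cycle and the escape are

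$$
\psi(y_0)/\psi(1),\qquad1,\qquad2c_0f_\infty\psi(1),\qquad\text{where }c_0=\tfrac12\int_1^2f^{-2}dy .
$$

Let $Q$ be the product of the normalized laws, with an infinite sequence of cycles. Under $Q$ all the $G$'s have a uniformly bounded exponential moment. The cycles are those of the recurrent diffusion with generator $2\psi^{-2}\partial_yf^2\partial_y$. Its scale function is $\int f^{-2}dy$ and its speed measure is $\psi^2dy/2$, so for a test function $u$

$$
\Big\langle\int_{\rm cycle}u(y_t)dt\Big\rangle_Q=c_0\int_0^\infty u\psi^2dy . \tag{21}
$$

In particular, the mean duration is finite and $s_*\langle G\rangle_Q=2c_0I$ by (6).

Let $Y_N$ and ${\cal F}_N$ be the values of $Y$ and of a bounded functional ${\cal F}$ on the path assembled with $N$ cycles. With $\pi_n(x)=x^ne^{-x}/\Gamma(n+1)$, the strong Markov property gives

$$
\langle Y^n{\cal F}\rangle=2c_0f_\infty\psi(y_0)\frac{\Gamma(n+1)}{s_*^n}\Big\langle\sum_{N\ge0}\pi_n(s_*Y_N){\cal F}_N\Big\rangle_Q . \tag{22}
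$$

The points $s_*Y_N$ form a delayed renewal process. Its counting function ${\cal N}$ obeys the usual estimate

$$
\big\langle|{\cal N}(x)-{\cal N}(n)-(x-n)/2c_0I|\big\rangle_Q\le C(1+|x-n|^{1/2}).
$$

We have $\sum_N\pi_n(s_*Y_N)=-\int\pi_n'(x)[{\cal N}(x)-{\cal N}(n)]dx$, and $\pi_n$ is a unimodal density of width $\sqrt n$. Hence this sum equals $1/2c_0I$ up to $O(n^{-1/4})$ in $L^1(Q)$, uniformly in $y_0$.

It follows that under the normalized weight $Y^n$ the law of the sequence of pieces approaches $Q$ in total variation. The concentration of $\pi_n$ and the law of large numbers also give

$$
M_n\sim\frac{f_\infty}{I}\frac{\Gamma(n+1)}{s_*^n},\qquad\frac{\langle Y^n\rangle}{M_n}\to1,\qquad\frac{s_*Y}{n}\to1,\qquad\frac{2c_0IN}{n}\to1, \tag{23}
$$

the last two in probability. We may therefore work under $Q$. The symbols $O_p$ and $o_p$ will denote orders in probability.

Three quantities characterize cycle $j$: $H_j=\int h\,dt$, $T_j=\int y\,dt$ and the increment $\xi_j$ of $\Phi$. By (6) and (21), $\langle H_j\rangle_Q=2c_0I/s_*$.

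The mean of $T_j$ diverges logarithmically. Restrict its integral to $y\le r$, with $r$ large. By (21) the mean becomes $c_0f_\infty^2\ln r+O(1)$. From any state, the mean of the remaining integral is at most $C+C\int_1^ry^2\psi^2dy\le Cr$, because the scale function grows linearly. The second moment is therefore at most $Cr\ln r$. A cycle reaches $r$ with probability at most $C/r$. Taking $r=N\sqrt{\ln N}$ and using Chebyshev's inequality, we get

$$
\frac1N\sum_{j\le Nx}H_j\to\frac{2c_0I}{s_*}x,\qquad\frac1{N\ln N}\sum_{j\le Nx}T_j\to c_0f_\infty^2x \tag{24}
$$

in probability. By monotonicity the convergence is uniform in $x\in[0,1]$. In particular, $\max H_j=o_p(N)$ and $\max T_j=o_p(N\ln N)$.

The increments $\xi_j$ are heavy-tailed because of excursions to small $y$. Under the original law $(\Phi,1/y)$ is a time-changed planar Brownian motion, whose trace on a line is a Cauchy process [11]. Under $Q$, the coordinate $1/y$ acquires the drift $-4\psi'/\psi$.

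The bounded process $\exp(ip\Phi-|p|/y)$ thus has drift $4|p|\psi'/\psi$ times itself. Stopping at the end of a cycle and using dominated convergence and (21), we find as $p\to0$

$$
\langle e^{ip\xi}\rangle_Q-1\sim4|p|c_0\int_0^\infty\psi\psi'dy=-2c_0|p| . \tag{25}
$$

For sums of independent identically distributed variables, convergence to a stable law implies convergence of the paths in the Skorokhod topology [12]. Hence $\sum_{j\le Nx}\xi_j/2c_0N$ converges to the Cauchy process ${\cal C}_x$ with $\langle e^{ip{\cal C}_x}\rangle=e^{-|p|x}$.

Given $y$, the process $\Phi$ is a Gaussian martingale. So the left side of (25) also equals $\langle\exp(-2p^2\int y^{-2}dt)\rangle_Q-1$, which shows that $\int y^{-2}dt=O_p(N^2)$ over $N$ cycles. By the reflection principle, the oscillation $\xi_j^*$ of $\Phi$ within a cycle exceeds $x$ with probability at most $C/x$.

The decisive quantity is the following integral over the first $N$ cycles:

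$$
\Omega_N=\iint_{t'<t}h(y_t)\,y_{t'}(\Phi_t-\Phi_{t'})^2dt'dt .
$$

For each $\eta>0$, only $O_p(1)$ cycles have $\xi_j^*>\eta N$, and $\max\xi_j^*=O_p(N)$. With (24) this gives

$$
\sum H_j\xi_j^{*2}=o_p(N^3),\qquad\sum T_j\xi_j^{*2}=o_p(N^3\ln N).
$$

By the triangle inequality in $L^2$, freezing $\Phi$ at the start of each cycle changes $\sqrt{\Omega_N}$ by $o_p(N^2\sqrt{\ln N})$. After freezing, (24) and the Skorokhod convergence yield, in law,

$$
\frac{\Omega_N}{N^4\ln N}\to\frac{8c_0^4If_\infty^2}{s_*}{\cal V},\qquad{\cal V}=\iint_{0<x'<x<1}({\cal C}_x-{\cal C}_{x'})^2dx'dx=\int_0^1({\cal C}_x-\bar{\cal C})^2dx, \tag{26}
$$

where $\bar{\cal C}=\int_0^1{\cal C}_xdx$. Since $\Omega_N$ increases with $N$, (26) also holds for the random $N$ of (23).

We now show that $2\kappa\Omega_N$ accounts for the whole loss $Y-Y_\kappa$. Let $\nu_t$ be the $\nu$-mass before $t$, and put

$$
D_t=\int_0^t\frac{dt'}{y_{t'}}+\int_{t'<t}(\Phi_t-\Phi_{t'})^2\nu(dt') .
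$$

For $0<\eta<1$, (20) implies

$$
(1-\eta)y_tD_tq_1^2-\frac{\nu_tq_2^2}{\eta y_t}\le E_t\le(1+\eta)y_tD_tq_1^2+\frac{2\nu_tq_2^2}{\eta y_t}.
$$

The function $1-e^{-x}$ is increasing and 1-Lipschitz for $x\ge0$. Expanding $U$ and using the bounds after (3), we obtain

$$
\Big|Y-Y_\kappa-2\kappa\!\int\! hD_t\,dt\Big|\le2\eta\kappa\!\int\! hD_t\,dt+C\!\int\!\frac{\kappa^2y_tD_t^2+\kappa\nu_t/\eta}{(1+y_t)^{3/2}}dt . \tag{27}
$$

Consider the three kinds of pieces in turn.

*Entry.* Scaling by $y_0$ gives $D_t\le C\Theta\,\Xi$. The duration is $O_p(l)$, while $\int y\,dt$ and the $\nu$-mass are $O_p(1)$. These bounds hold under the original law. They transfer to $Q$ because the density of the entry has a uniformly bounded moment of order greater than one.

*Cycles.* Their total duration and $\int y(1+y)^{-3/2}dt$ are $O_p(n)$. Their $\nu$-mass is $O_p(nl)$ and the range of $\Phi$ is $O_p(n)$. Also $\int dt/y\le\int(1+y^{-2})dt=O_p(n^2)$.

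*Escape.* This piece has a fixed law, with $y_t=e^{2t+o(t)}$ and $|\Phi_\infty-\Phi_t|\le e^{-2t+o(t)}$. Its own contribution to $\sup D_t$ is finite. So are its integrals of $y(1+y)^{-3/2}$ and of $(1+y_t)^{-3/2}\int^ty\,dt'$.

For $t$ after the entry, the entry and the atom contribute $O_p(\Theta+n^2)$ to $D_t$, as one sees by splitting $\Phi_t-\Phi_{t'}$ at the end of the entry. Altogether $\sup D_t=O_p(\Theta+n^3l)$. The last integral in (27) is therefore $O_p[\kappa^2n(\Theta+n^3l)^2+\kappa n^2l/\eta]$, and

$$
2\kappa\int hD_t\,dt=2\kappa\Omega_N+O_p(\kappa n\Theta+\kappa n^3l).
$$

All these errors vanish for $n\le n_+$, by (17). As $\eta$ is arbitrary,

$$
Y-Y_\kappa=2\kappa\Omega_N[1+o_p(1)]+o_p(1). \tag{28}
$$

By (5), (23) and (26), $s_*(Y-Y_\kappa)$ is asymptotically distributed as $n^4{\cal V}\ln n/2Pe^2$. Put $z=(n/n_c)^2$ and take a sequence along which $z$ has a limit in $[0,\infty]$. Since $\ln n_c\sim\frac12\ln Pe$ and $0<{\cal V}<\infty$, (23) shows that $(Y_\kappa/Y)^n$ converges in law to $e^{-z^2{\cal V}/2}$. This variable is bounded by one, so the means converge as well.

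To evaluate the limit we use Gaussian linearization, a known device for quadratic functionals of stable processes [13]. With an independent Brownian motion $B$ and its bridge $B^\circ_x=B_x-xB_1$,

$$
\langle e^{-z^2{\cal V}/2}\rangle=\big\langle e^{iz\int({\cal C}-\bar{\cal C})dB}\big\rangle=\big\langle e^{-iz\int B^\circ d{\cal C}}\big\rangle=R(z).
$$

If $n$ stays bounded, the weight $Y^n/\langle Y^n\rangle$ is bounded in $L^2$, and we can work under the original law. There $N$ is geometric, so the same estimates give $Y-Y_\kappa\to0$ in probability. Also $\langle Y^n\rangle/M_n\to1$ by monotone convergence. Every sequence has a subsequence of one of the types considered. Therefore

$$
\langle Y_\kappa^n\,|\,\text{early history}\rangle=M_n[R(z)+o(1)], \tag{29}
$$

uniformly over $n\le n_+$ and regular histories.

It remains to make step 4. On irregular histories the left side of (29) is at most $M_n$. Hence (15) and (29) give

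$$
\langle(Y_\kappa/\mu_\tau)^n\rangle=\langle X_\infty^n\rangle[R(z)+o(1)],\qquad n\le n_+ .
$$

By (16) and (18), the $L^n$ norm of $X_<$ is at most $C\kappa^{1/10}n$. By (11) and (23), that of $X_\infty$ is at least $cn^2$. Their ratio is $o(1/n)$, so Minkowski's inequality lets us restore $X_<$.

For $n>n_+$ we need only an upper bound. Group the cycles into blocks of $N_0=\lceil\kappa^{-1/4}\rceil$. In (20) keep only those $t'$ that lie in the same complete block as $t$, and drop $E_t$ outside complete blocks. This can only increase $Y_\kappa$.

Each complete block now contributes $G_{\rm b}-\Delta_{\rm b}$. Here $G_{\rm b}$ is its integral of $g$, and $\Delta_{\rm b}\ge0$ depends on that block alone. The derivation of (28) applies to a single block. Since $\kappa N_0^4\ln N_0\to\infty$, it shows that $\Delta_{\rm b}\to\infty$ in $Q$-probability.

For $s=s_*(1+1/N_0)$, the weight of a block in the expansion of $\langle e^{sY_\kappa}\rangle$ over $N$ is at most

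$$
\big\langle e^{s_*G_{\rm b}/N_0-s\Delta_{\rm b}}\big\rangle_Q\le\big\langle e^{2s_*G_{\rm b}/N_0}\big\rangle_Q^{1/2}\big\langle e^{-2s_*\Delta_{\rm b}}\big\rangle_Q^{1/2}\to0 .
$$

The entry, the escape and each of the $N_0$ possible incomplete blocks have bounded weights. (If $y_0>1$, the entry is the path until it reaches $1$, or the whole path if it never does.) Thus $\langle e^{sY_\kappa}\rangle\le CN_0$ for every early history.

The inequality $x^n\le(n/es)^ne^{sx}$ now bounds the conditional moment by $CN_0e^{-n/2N_0}M_n$. We multiply by (13), note that $\sqrt\Lambda\gg N_0$ and $n/N_0\ge l^2/2$, and restore $X_<$ as before. The result is

$$
\langle X^n\rangle\le2e^{-n/3N_0}\langle X_\infty^n\rangle,\qquad n>n_+ . \tag{30}
$$

In this range $R(z)$ also tends to zero uniformly. We have proved

$$
\lim_{Pe\to\infty}\ \sup_{n\ge1}\left|\frac{\langle\epsilon^n\rangle}{\langle\epsilon^n\rangle_\infty}-R\big(n^2/n_c^2\big)\right|=0 . \tag{31}
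$$

To pass to the PDF, first let $\epsilon\to\infty$ and choose

$$
n=(s_*\epsilon/2)^{1/3},\qquad X_n=2n^2/s_*=\epsilon/n,\qquad v=\sqrt n\ln(X/X_n).
$$

Then $z=(\epsilon/\epsilon_c)^{2/3}$. Denoting by $\langle\cdot\rangle_n$ the average with weight $X^n/\langle X^n\rangle$, we rewrite (10) as

$$
{\cal P}(\epsilon)=\frac{e^{-n}\langle X^n\rangle}{X_n^{n+1}}\Big\langle\exp\Big[-\frac{(n+1)v}{\sqrt n}-n\big(e^{-v/\sqrt n}-1\big)\Big]\Big\rangle_n . \tag{32}
$$

The exponential is bounded by $e$ and tends to $e^{-v^2/2}$ locally uniformly.

Suppose $z$ has a finite limit. Then (11), (23), (31) at order $n+p\sqrt n$, and Stirling's formula give $\langle e^{pv}\rangle_n\to e^{p^2}$ for every real $p$. So $v$ is asymptotically Gaussian with variance $2$, and the last average in (32) tends to $1/\sqrt3$. The same holds for $X_\infty$, whatever $z$ is. The ratio of the PDFs thus has the same limit as the ratio of the moments.

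If $z\to\infty$, the ratio of the PDFs is at most a constant times that of the moments, and it vanishes.

Finally, let $\epsilon$ stay in a compact subset of $(0,\infty)$. By (31) for $1<n<3$, the law of $X$ weighted by $X^2$ converges weakly to that of $X_\infty$. The functions $X^{-3}e^{-\epsilon/X}$ are uniformly bounded and equicontinuous, so ${\cal P}/{\cal P}_\infty\to1$ uniformly. These cases exhaust all subsequences, and (1) is proved.

Evaluating (32) makes our main result explicit. For $Pe\to\infty$ and $\epsilon\to\infty$ with $\epsilon/\epsilon_c$ bounded,

$$
\boxed{\ {\cal P}(\epsilon)\sim\sqrt{\frac{2\pi s_*}{3\epsilon}}\;\frac{f_\infty}{I}\;\exp\Big[-3\Big(\frac{s_*\epsilon}{2}\Big)^{1/3}\Big]\;R\Big[\Big(\frac{\epsilon}{\epsilon_c}\Big)^{2/3}\Big].\ } \tag{33}
$$

The pumping enters only through the three numbers $s_*,f_\infty,I$ obtained from (4).

The function $R$ is known from the theory of Brownian areas [14]. Expanding the heat kernel of $-\frac12\partial_x^2+z|x|$ at the origin gives

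$$
R(z)=\sqrt\pi\,\Big(\frac{z^2}2\Big)^{1/6}\sum_{j\ge1}\frac{\exp[-|a_j'|(z^2/2)^{1/3}]}{|a_j'|}, \tag{34}
$$

where $a_j'$ are the zeros of ${\rm Ai}'$. The same zeros appear in the spectrum of a Cauchy process in a harmonic potential [15]. At small $z$, $R=1-\sqrt{\pi/32}\,z+O(z^2)$. At large $z$ the first term of (34) dominates and $\ln R\sim-2^{-1/3}|a_1'|(\epsilon/\epsilon_c)^{4/9}$.

Since $R$ decreases strictly from one to zero, ${\cal P}/{\cal P}_\infty\to1$ in the tail if and only if $\epsilon/\epsilon_c\to0$. The tail of [3], including its prefactor, therefore holds far beyond both $\ln Pe$ and $Pe$. The corresponding boundary for moments is $n\ll Pe^{1/2}(\ln Pe)^{-1/4}$.

The exponents have a simple reading. The $n$-th moment is produced by histories that let the scalar accumulate for a time of order $n$ before it is compressed. Holding one material direction unstretched does not prevent shear. That shear grows like $n$ rather than $\sqrt n$, because it proceeds by Cauchy jumps. Diffusion then removes a fraction of order $n^3\ln n/Pe^2$ of the accumulated variance, the logarithm coming from rare excursions to large $y$. Raising to the power $n$ makes the loss visible when $n^4\ln n\sim Pe^2$.

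The linear term of $R$ is of first order in $1/Pe$, so it is nonanalytic in the diffusivity. It is plausibly related to the collinear anomaly of multipoint correlation functions in smooth flows [16] and to their sensitivity to weak diffusion [17], though we have not established that connection.

Three limits of the result should be noted. For $\epsilon/\epsilon_c\to\infty$ we have proved that ${\cal P}/{\cal P}_\infty$ vanishes, with the bound implied by (30), but not that (33) keeps its relative accuracy there. We give no rate in (1), and the logarithm in (24) suggests that it is slow. Finally, the proof is two-dimensional. In higher dimensions the transverse directions can stretch exponentially during accumulation, so the crossover should come much earlier, as anticipated in [7].

---

[1] G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959).

[2] R. H. Kraichnan, J. Fluid Mech. **64**, 737 (1974).

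[3] M. Chertkov, G. Falkovich and I. Kolokolov, Phys. Rev. Lett. **80**, 2121 (1998); chao-dyn/9709005.

[4] B. I. Shraiman and E. D. Siggia, Phys. Rev. E **49**, 2912 (1994).

[5] M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **51**, 5609 (1995).

[6] M. Chertkov, I. Kolokolov and M. Vergassola, Phys. Rev. E **56**, 5483 (1997); chao-dyn/9706017.

[7] A. Gamba and I. V. Kolokolov, J. Stat. Phys. **94**, 759 (1999); chao-dyn/9808001.

[8] E. Balkovsky and A. Fouxon, Phys. Rev. E **60**, 4164 (1999); chao-dyn/9905020.

[9] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[10] D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).

[11] F. Spitzer, Trans. Amer. Math. Soc. **87**, 187 (1958).

[12] A. V. Skorokhod, Theory Probab. Appl. **2**, 138 (1957).

[13] C. Donati-Martin, S. Song and M. Yor, Stochastics Stochastics Rep. **50**, 1 (1994).

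[14] L. A. Shepp, Ann. Probab. **10**, 234 (1982); S. O. Rice, *ibid.* **10**, 240 (1982). For these results and the earlier work of Cifarelli see S. Janson, Probab. Surveys **4**, 80 (2007), Sec. 20; arXiv:0704.2289.

[15] J. Lőrinczi and J. Małecki, arXiv:1006.3665.

[16] E. Balkovsky, M. Chertkov, I. Kolokolov and V. Lebedev, chao-dyn/9508002; E. Balkovsky, G. Falkovich, V. Lebedev and M. Lysiansky, chao-dyn/9901027.

[17] M. Chertkov, I. Kolokolov and V. Lebedev, arXiv:0706.2928.
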